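\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{alg}[theorem]{Algorithm}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\WW}{\mathcal W}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\val}{val}

\title{Optimal subsampling of dense constraint satisfaction problems\\ with alternating quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
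\maketitle

\begin{abstract}
Two players take turns labeling the variables of a dense constraint satisfaction problem. One maximizes the average payoff of the constraints and the other minimizes it. We show that, for every fixed number $\ell$ of rounds, alphabet size and arity, the value of this game is determined up to an additive error $\varepsilon$ by the game induced on $O(\varepsilon^{-2})$ random variables. This order is optimal. Alternation does have a price, which we determine up to constant factors in the exponents. For binary labels and small $\varepsilon$, the sample complexity is $2^{\Theta(\ell)}\varepsilon^{-2}$, whereas it is polynomial in $\ell$ without alternation. For an alphabet of size $q$, it grows like a power of $\log q$ whose exponent is proportional to $\ell$. The upper bounds rest on a minimax argument which answers each move in the sample by a move in the population, and conversely. The lower bounds hold for all adaptive algorithms and embed the sum-check protocol into a game with constraints on pairs.
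\end{abstract}

\section{Introduction}

Let $V$ be a set of $n$ variables, and let every $r$-tuple of variables carry a bounded payoff which depends on the labels given to its members. Maximizing the average payoff $F$ is the dense constraint satisfaction problem, with the maximum cut of a graph as the standard example. In many applications, however, the labels are chosen by two opposing parties, and the quantity of interest is
\begin{equation}\label{eq:intro}
\max_{x_1}\ \min_{x_2}\ \max_{x_3}\ \cdots\ F(x_1,\dots,x_\ell),
\end{equation}
where each $x_j$ assigns one of $q$ labels to every variable. The best cut that survives an attack is of this type, and so is the distance of a network from the nearest block model in the cut norm. For sparse formulas, even approximating quantified optima is PSPACE-hard \citep{CFLS}.

We ask how many variables must be inspected to estimate \eqref{eq:intro} within an additive error $\varepsilon$. For a single maximization this question has a long history. \citet{GGR} obtained a sample size polynomial in $1/\varepsilon$ for the maximum cut. \citet{AVKK} proved the bound $O(\varepsilon^{-4}\log(1/\varepsilon))$ for general constraints, and the logarithm was removed by \citet{RV} and \citet{MS}. Moreover, the dependence on the alphabet size is only polylogarithmic \citep{BHHS,AIM}.

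These results do not iterate. If $\ell=2$, one may fix an optimal $x_1$ on $V$ and apply them to the inner minimization. This shows that the value of the sample is not too small. For the converse one has to extend a first move that was tailored to the sample, and the extension must withstand all replies on $V$ at once. For constraints on pairs, weak regularity and the sampling lemma for the cut metric \citep{FK,BCLSV} do this with a sample size exponential in $\varepsilon^{-2}$. We know of no polynomial bound in the literature for general problems with $\ell\ge2$.

In this article we determine the sample complexity for any number of rounds. It is of order $\varepsilon^{-2}$ for fixed $\ell$, $q$ and $r$ (Theorem~\ref{thm:upper}), so that alternation costs nothing in the accuracy. The theorem includes the case $\ell=1$, but our subject is what happens beyond it. Here a new phenomenon appears: the sample size must grow exponentially with the number of alternations (Theorem~\ref{thm:lower}). In particular, the polylogarithmic subsampling theorems just mentioned have no extension to games in which the exponent is independent of the number of rounds.

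The proofs use several known ideas. We compare sample and population by a quantitative form of the game of \citet{Ehr}. Moves are answered by a separation argument of the kind used in approachability \citep{Bla} and in dense model theorems \citep{Gow}. The resulting test functions are controlled layer by layer, as for neural networks \citep{BM}, and large alphabets are handled by covering numbers as in \citet{SST} and \citet{Lei}. Symmetrization was applied to random submatrices by \citet{RV}, and \citet{NV} use separation and contraction to study their positive semidefiniteness. The lower bound combines the sum-check protocol of \citet{LFKN}, in its version for tensor codes \citep{Meir}, with the mixture bound for uniformity testing \citep{Pan}.

\section{Preliminaries}

We write $[q]=\{1,\dots,q\}$, and $\E_{u\in S}$ denotes the average over a finite set $S$. Logarithms are natural unless a base is shown. The letters $C$ and $c$ denote positive absolute constants which may change from line to line.

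\smallskip
\emph{Model assumptions.} We fix integers $r\ge1$, $\ell\ge1$, $q\ge2$ and a set $V$ of size $n$.
\begin{itemize}
\item[(A1)] $\WW$ is a family of $m$ functions $W:(V\times[q]^\ell)^r\to[-1,1]$, called kernels.
\item[(A2)] The sample $S$ is a uniformly distributed subset of $V$ of size $k$.
\end{itemize}
No symmetry or regularity of the kernels is assumed. For a nonempty $T\subset V$ and $x=(x_1,\dots,x_\ell):T\to[q]^\ell$, put
\[
F_W(T,x)=\E_{v\in T^r}\,W\big((v_1,x(v_1)),\dots,(v_r,x(v_r))\big).
\]
Given quantifiers $Q_1,\dots,Q_\ell\in\{\max,\min\}$, the value of $W$ on $T$ is
\begin{equation}\label{eq:val}
\val_W(T)=\mathop{Q_1}_{x_1\in[q]^T}\cdots\mathop{Q_\ell}_{x_\ell\in[q]^T}F_W(T,x).
\end{equation}
Thus every player sees all earlier moves, and the payoff of a tuple may depend on all labels that its members have received.

An algorithm may query values of $W$ adaptively and at random. It \emph{inspects} the variables which occur in its queries. Let $k^*(\varepsilon;\ell,q,r)$ be the least integer such that, for all $n$ and all quantifiers, some algorithm inspects at most this many variables and estimates $\val_W(V)$ within $\varepsilon$ with probability at least $2/3$, for every $W$.

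\section{Indistinguishable subpopulations and the subsampling estimator}

Instead of comparing the two values directly, we compare the two games. Imagine that a challenger labels either the sample or the population, and that we must answer by labeling the other one. After $\ell$ such exchanges, the payoffs should be close.

\begin{definition}\label{def:dist}
Let $T,T'\subset V$ be nonempty. For $x:T\to[q]^\ell$ and $y:T'\to[q]^\ell$, set
\[
\Delta_\ell(x,y)=\max_{W\in\WW}\big|F_W(T,x)-F_W(T',y)\big|.
\]
For $j=\ell,\dots,1$ and labelings $x:T\to[q]^{j-1}$, $y:T'\to[q]^{j-1}$, set
\[
\Delta_{j-1}(x,y)=\max\Big\{\max_{x'}\min_{y'}\Delta_j\big((x,x'),(y,y')\big),\ \max_{y'}\min_{x'}\Delta_j\big((x,x'),(y,y')\big)\Big\},
\]
where $x'\in[q]^T$ and $y'\in[q]^{T'}$. We write $\Delta(T,T')$ for the value of $\Delta_0$ at the empty labelings.
\end{definition}

\begin{lemma}\label{lem:basic}
\begin{itemize}
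\item[(a)] $\Delta$ is a pseudometric bounded by $2$.
\item[(b)] $|\val_W(T)-\val_W(T')|\le\Delta(T,T')$ for all $W\in\WW$ and all quantifiers. This remains true if $F_W$ in \eqref{eq:val} is replaced by $\Phi((F_W)_{W\in\WW})$, where $\Phi:\R^m\to\R$ is $1$-Lipschitz for the maximum norm.
\item[(c)] If $|T|=|T'|=k$ and $|T\setminus T'|=1$, then $\Delta(T,T')\le2r/k$.
\end{itemize}
\end{lemma}

\begin{example}[Cuts under attack]
Let $A$ be the adjacency matrix of a graph and $\lambda\in[0,1]$. First a cut $x_1$ is chosen. An attacker then disables a set of vertices, with indicator $x_2$, at a price of $\lambda/n$ each. The payoff is the average of
\[
A_{uv}\ind\{x_1(u)\ne x_1(v)\}\,(1-x_2(u))(1-x_2(v))+\lambda x_2(u).
\]
This is a max--min problem with $r=\ell=q=2$. Repairs and further attacks add rounds.
\end{example}

\begin{example}[Large games]
Suppose that agent $u$ earns $\E_{v\in V}P_{uv}(a,x_1(v))$ from action $a$ against the profile $x_1$, where $0\le P_{uv}\le1$. The average regret of $x_1$ is the maximum over $x_2$ of the average of $P_{uv}(x_2(u),x_1(v))-P_{uv}(x_1(u),x_1(v))$. Maximizing welfare minus a multiple of the regret is therefore a problem with two rounds.
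\end{example}

By Lemma~\ref{lem:basic}(b), the following procedure is accurate whenever $\Delta(S,V)$ is small.

\begin{alg}[Subsampling estimator]\label{alg}
\mbox{}
\begin{itemize}
\item[(i)] Draw $S$ according to (A2) and query $W$ on all tuples from $S$.
\item[(ii)] Evaluate the game tree on $S$ and return $\val_W(S)$.
\end{itemize}
\end{alg}

The second step takes $O(q^{\ell k}k^r)$ arithmetic operations, whatever the size of $V$.

\section{Probabilistic properties of the subsampling estimator}

\subsection{Upper bounds}

For a sufficiently large absolute constant $C_0\ge1$, define
\begin{equation}\label{eq:kappa}
L(s)=\log s+12\,\ell\log q,\qquad \kappa(s)=\min\{2q,\ C_0L(s)^2\}.
\end{equation}

\begin{theorem}[Sampling rate]\label{thm:upper}
Under (A1) and (A2),
\begin{equation}\label{eq:main}
\E\,\Delta(S,V)\le270\,r^2\kappa(k)^\ell\sqrt{\frac{r\ell\log q+\log m}{k}}.
\end{equation}
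Moreover, for $\alpha\in(0,1)$, with probability at least $1-\alpha$,
\begin{equation}\label{eq:tail}
\Delta(S,V)\le\E\,\Delta(S,V)+r\sqrt{2\log(1/\alpha)/k}.
\end{equation}
\end{theorem}

The proof, given in Appendix~\ref{app:upper}, has three steps.
\begin{itemize}
\item[(1)] We pass from $V$ to $S$ through nested subsets whose sizes shrink by a factor of about $1+1/r$. Within one step, the average over the smaller set is an average over the larger set with bounded weights. Hence one class of test functions, fixed before the smaller set is drawn, contains the influence of every labeling of either set on a single variable.
\item[(2)] We show that a move can be answered, with respect to a convex class of test functions, as soon as the previous positions agree on the pointwise maxima of these functions over the next label. Working backwards from the last round produces a hierarchy of $\ell+1$ classes.
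\item[(3)] Each level of this hierarchy increases the Rademacher complexity by a factor of at most $\kappa$. No class is discretized at accuracy $\varepsilon$ in the proof of the bound $\kappa\le2q$, which is why the rate $k^{-1/2}$ survives all rounds without a logarithm.
\end{itemize}

\subsection{Lower bounds}

The factor $\kappa^\ell$ might look like an artifact of step (3). The next result shows that a factor of this form is needed, not only by Algorithm~\ref{alg} but by every algorithm.

\begin{theorem}[Price of alternation]\label{thm:lower}
Let $p$ be a prime, let $b,d\ge1$ be integers, and put $w=(1-1/p)^d$. For $0<\varepsilon\le w/10$,
\[
k^*(\varepsilon;2d,p^b,2)\ \ge\ \frac{w^2\,b^{d/2}}{200\,\varepsilon^2}.
\]
\end{theorem}

In the hard instances, every variable has an address $z\in[b]^d$ and a bit $s$. The maximizer is paid for predicting $s$, but the prediction is supposed to depend on $z$ only. This cannot be checked directly, since two random variables hardly ever have the same address. The sum-check protocol turns the claims made at all the different addresses into claims about one common quantity, and those can be compared on a random pair. The value of the game therefore reveals whether $s$ is correlated with an arbitrary function of $z$, which is hard to detect from few variables.

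\subsection{Sample complexity}

\begin{corollary}\label{cor:complexity}
\begin{itemize}
\item[(a)] For fixed $\ell,q,r\ge2$, we have $k^*(\varepsilon;\ell,q,r)=\Theta(\varepsilon^{-2})$ as $\varepsilon\to0$.
\item[(b)] For $\ell\ge128$ and $\varepsilon\le2^{-\ell/128}/10$,
\[
c\,2^{\ell/128}\varepsilon^{-2}\le k^*(\varepsilon;\ell,2,2)\le C\,\ell\,16^{\ell}\varepsilon^{-2}.
\]
\item[(c)] For $\ell,r\ge2$ and $\varepsilon\le2^{-\ell/2}/10$, with constants depending only on $\ell$ and $r$,
\[
c_{\ell}\,\varepsilon^{-2}(\log q)^{\lfloor\ell/2\rfloor/2}\le k^*(\varepsilon;\ell,q,r)\le C_{\ell,r}\,\varepsilon^{-2}\big(\log(q/\varepsilon)\big)^{4\ell+1}.
\]
\item[(d)] For every $d\ge1$, we have $k^*(1/20;2d,16d^2,2)\ge2^{d/2-1}$.
\end{itemize}
All upper bounds are attained by Algorithm~\ref{alg}.
\end{corollary}

\begin{remark}
If all quantifiers are equal, then $\ell$ binary rounds merge into one round with $2^\ell$ labels, and a sample of size polynomial in $\ell/\varepsilon$ suffices. The exponential growth in (b) and (d) is thus caused by alternation, and not by the number of bits assigned to a variable. On the other hand, (c) shows that for fixed $\ell$, $r$ and $\varepsilon$, Algorithm~\ref{alg} runs in time quasi-polynomial in $q$.
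\end{remark}

\section{An application to testing the fit of a block model}

Let $A\in[0,1]^{V\times V}$ be the weight matrix of a network. Its distance in the cut norm from the models with $K$ blocks is $\rho_K(V)$, where
\[
\rho_K(T)=\min_{B\in[0,1]^{K\times K}}\ \min_{x\in[K]^T}\ \max_{f,g\in\{0,1\}^T}
\Big|\E_{u,v\in T}\big(A_{uv}-B_{x(u)x(v)}\big)f(u)g(v)\Big|.
\]
This is the smallest error of a $K$-step approximation in the sense of weak regularity \citep{FK}. For a tolerance $\rho_0\ge0$, consider
\[
H_0:\rho_K(V)\le\rho_0\qquad\text{versus}\qquad H_1:\rho_K(V)>\rho_0 .
\]

\begin{corollary}\label{cor:block}
With probability at least $1-\alpha$,
\[
|\rho_K(S)-\rho_K(V)|\le u_\alpha:=\frac{C}{\sqrt k}\Big(K\min\{K^2,\log^4(2kK)\}+\sqrt{\log(1/\alpha)}\Big).
\]
\end{corollary}

\begin{proof}
Take $r=\ell=2$ and $q=\max\{K,4\}$. The first label encodes $x$ and the second encodes $(f,g)$. Let $\WW$ consist of the $2^{K^2}$ kernels $(A_{uv}-B_{x(u)x(v)})f(u)g(v)$ with $B\in\{0,1\}^{K\times K}$. The kernel of any $B\in[0,1]^{K\times K}$ is a convex combination of these. By Lemma~\ref{lem:basic}(b), the inner min--max values on $S$ and $V$ differ by at most $\Delta(S,V)$ for every $B$, and hence so do their minima over $B$. Now apply Theorem~\ref{thm:upper}.
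\end{proof}

The test which rejects if $\rho_K(S)>\rho_0+u_\alpha$ has level $\alpha$ for every network. Its power is at least $1-\alpha$ whenever $\rho_K(V)>\rho_0+2u_\alpha$. For fixed $K$, it therefore detects a lack of fit of order $k^{-1/2}$ from one induced subgraph on $k$ vertices.

\section{Conclusion}

A random subset of $k$ variables reproduces a dense labeling game, move by move, with an error of order $k^{-1/2}$. The number of rounds affects only the constant, but it does so exponentially. Our bounds leave two questions open.
\begin{itemize}
\item[(i)] The exponents in Corollary~\ref{cor:complexity}(b) and (c) match only up to constant factors. Moreover, the lower bound in (b) needs $\varepsilon$ to be exponentially small in $\ell$. At constant accuracy, splitting the labels in (d) into bits gives $2^{\Omega(\ell/\log\ell)}$, and we do not know whether the logarithm can be removed.
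\item[(ii)] We obtain either the exact order $\varepsilon^{-2}$ with a constant polynomial in $q$, or a polylogarithmic dependence on $q$ with additional powers of $\log(1/\varepsilon)$. It remains to decide whether $(\log q)^{O(\ell)}\varepsilon^{-2}$ variables suffice.
\end{itemize}

\appendix

\section{Auxiliary results and further notation}

Let $\epsilon_1,\epsilon_2,\dots$ be independent uniform signs. For an integer $N\ge1$ and a class $\HH$ of real functions on a finite set $D$, define
\[
\Gamma(\HH)=\max_{1\le t\le N}\ \max_{p_1,\dots,p_t\in D}\ \frac1{\sqrt t}\,\E\sup_{h\in\HH}\sum_{i=1}^t\epsilon_ih(p_i).
\]
The class is \emph{symmetric} if $\HH=-\HH$. In that case, $t=1$ shows that $|h|\le\Gamma(\HH)$ for all $h\in\HH$. Let $\mathcal N(\HH,\tau)$ be the least number of balls of radius $\tau$ in the supremum norm which cover $\HH$. Points $p_1,\dots,p_t$ are \emph{$\gamma$-shattered} if there are reals $a_i$ such that, for every choice of signs, some $h\in\HH$ satisfies $\epsilon_i(h(p_i)-a_i)\ge\gamma$ for all $i$.

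We use the following standard facts. For (F1)--(F3), see \citet[Chapter~26]{SB}.
\begin{itemize}
\item[(F1)] (Symmetrization.) If $\HH$ is symmetric and $Z_1,\dots,Z_t$ are independent points of $D$, not necessarily identically distributed, with $t\le N$, then
\[
\E\sup_{h\in\HH}\Big|\frac1t\sum_{i=1}^t\big(h(Z_i)-\E h(Z_i)\big)\Big|\le\frac{2\Gamma(\HH)}{\sqrt t}.
\]
\item[(F2)] (Contraction.) $\E\sup_h\sum_i\epsilon_i|h(p_i)|\le\E\sup_h\sum_i\epsilon_ih(p_i)$.
\item[(F3)] For any $M$ vectors $a\in[-1,1]^t$, we have $\E\max_a|\sum_i\epsilon_ia_i|\le\sqrt{2t\log(2M)}$.
\item[(F4)] (\citealp{ABCH}; \citealp[Theorem~12.8]{AB}.) Suppose that $\HH$ is bounded by $R$, that $0<\gamma\le R$, and that no $\gamma$-shattered set has more than $\nu\ge1$ points. Then $\log\mathcal N(\HH,4\gamma)\le C\nu\log^2(2|D|R/\gamma)$.
\item[(F5)] (Dudley's bound, in the truncated form of \citealp{SST}.) If $\HH$ is bounded by $R$ and $\tau_0>0$, then
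\[
\frac1{\sqrt t}\,\E\sup_{h\in\HH}\sum_{i=1}^t\epsilon_ih(p_i)\le C\tau_0\sqrt t+C\int_{\tau_0}^{R}\sqrt{\log\mathcal N(\HH,\tau)}\,d\tau,
\]
where the integral is read as zero if $\tau_0\ge R$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
The function $\Delta_\ell$ is a pseudometric, bounded by $2$, on the set of all fully labeled subsets of $V$. By definition, $\Delta_{j-1}(x,y)$ is the Hausdorff distance with respect to $\Delta_j$ between the sets of extensions of $x$ and of $y$. This gives (a) by induction.

If a function is $1$-Lipschitz for $\Delta_j$, then its maximum and its minimum over the extensions are $1$-Lipschitz for $\Delta_{j-1}$. This gives (b).

For (c), answer every move by copying it along the bijection $T\to T'$ which fixes $T\cap T'$. At most a fraction $r/k$ of the tuples contain the exchanged variable, and the payoff of each of them changes by at most $2$.
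\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

\subsection{Reduction to subsets of comparable size}

Put $\Gamma_*=2e\sqrt{r\ell\log q+\log m}$. We first deduce the theorem from the following statement.

\begin{proposition}\label{prop:step}
Let $U\subset V$ have size $N$, where $s\le N\le(1+1/r)s$. If $S$ is a uniformly distributed $s$-subset of $U$, then
\[
\E\,\Delta(S,U)\le\frac{4r\,\kappa(s)^\ell\,\Gamma_*}{\sqrt s}.
\]
\end{proposition}

If $k<r$, the right-hand side of \eqref{eq:main} exceeds $2$ and there is nothing to prove. Otherwise put $s_0=k$ and $s_{t+1}=\min\{n,\lfloor(1+1/r)s_t\rfloor\}$. As long as $s_t<n$, we have $s_t\ge k(1+1/(2r))^t$. Let $S_t$ consist of the first $s_t$ elements in a uniformly random ordering of $V$. Given $S_{t+1}$, the set $S_t$ is a uniform subset of it. The triangle inequality and Proposition~\ref{prop:step} give
\[
\E\,\Delta(S_0,V)\le4r\Gamma_*\sum_{t:\,s_t<n}\kappa(s_t)^\ell s_t^{-1/2}.
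\]
Since $L(s)\ge8\ell$, the function $L(s)^{2\ell}s^{-1/4}$ is nonincreasing, and hence so is $\kappa(s)^\ell s^{-1/4}$. The last sum is therefore at most
\[
\frac{\kappa(k)^\ell}{\sqrt k}\sum_{t\ge0}\Big(1+\frac1{2r}\Big)^{-t/4}\le(8r+4)\,\frac{\kappa(k)^\ell}{\sqrt k}\le12r\,\frac{\kappa(k)^\ell}{\sqrt k}.
\]
As $96e<270$, this proves \eqref{eq:main}.

For \eqref{eq:tail}, reveal the elements of $S$ one at a time. Two possible values of the next element can be coupled by a transposition of $V$, so that the final samples differ in at most one element. By Lemma~\ref{lem:basic}(a) and (c), each increment of the Doob martingale of $\Delta(S,V)$ has conditional range at most $2r/k$. The Azuma--Hoeffding inequality gives \eqref{eq:tail}.

It remains to prove Proposition~\ref{prop:step}. From now on $U$, $N$ and $s$ are fixed, and $\Gamma(\cdot)$ refers to this $N$.

\subsection{A hierarchy of test functions}

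Let $J=\WW\times[r]\times([q]^\ell)^{r-1}$. For $v\in U^{r-1}$ and $\iota=(W,i,\mathbf a)\in J$, let $W_{v,\iota}(u,a)$ be the value of $W$ with $(u,a)$ as its $i$th argument and with $(v_1,\mathbf a_1),\dots,(v_{r-1},\mathbf a_{r-1})$, in this order, as the other arguments. On $U\times[q]^\ell$ define
\[
\HH_\ell=\Big\{\E_{v\in U^{r-1}}\sum_{\iota\in J}\lambda(v,\iota)W_{v,\iota}\ :\ \sum_{\iota\in J}|\lambda(v,\iota)|\le e\ \text{ for every }v\Big\}.
\]
For $j=\ell,\dots,1$ and a function $h$ on $U\times[q]^j$, put
\[
h^\vee(u,a)=\max_{a'\in[q]}h(u,a,a'),\qquad a\in[q]^{j-1}.
\]
Let $\GG_j=\{h^\vee:h\in\HH_j\}$, and let $\HH_{j-1}$ be the convex hull of $\GG_j\cup(-\GG_j)$. All classes $\HH_j$ are convex, compact and symmetric. They depend on $U$, but not on $S$.

\begin{lemma}\label{lem:complexity}
For $0\le j\le\ell$, we have $\Gamma(\HH_j)\le\kappa(s)^{\ell-j}\Gamma_*$.
\end{lemma}

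\begin{proof}
For any points $p_1,\dots,p_t$,
\[
\sup_{h\in\HH_\ell}\sum_i\epsilon_ih(p_i)\le e\,\E_{v\in U^{r-1}}\max_{\iota\in J}\Big|\sum_i\epsilon_iW_{v,\iota}(p_i)\Big|.
\]
Since $2|J|=2mrq^{\ell(r-1)}\le mq^{2r\ell}$, fact (F3) gives $\Gamma(\HH_\ell)\le\Gamma_*$.

Next, $0\in\GG_j$, so that the supremum of a linear functional over $\HH_{j-1}$ is at most the sum of its suprema over $\GG_j$ and $-\GG_j$. Hence $\Gamma(\HH_{j-1})\le2\Gamma(\GG_j)$. Write $R=\Gamma(\HH_j)$, and assume $R>0$, as the other case is trivial. We bound $\Gamma(\GG_j)$ in two ways.

First, $\max\{f,g\}=(f+g)/2+|f-g|/2$. Together with (F2), this shows that the class of pointwise maxima of members of two classes has Rademacher average at most the sum of the two averages. Applying this $q-1$ times to the classes $\{h(\cdot,\cdot,a'):h\in\HH_j\}$ gives $\Gamma(\GG_j)\le qR$.

Second, if $t\le N$ points are $\gamma$-shattered by $\HH_j$, then $\gamma\sqrt t\le R$. For $\gamma>R/\sqrt N$, no set of $N$ points is shattered, and therefore every shattered set has at most $R^2/\gamma^2$ points. The map $h\mapsto h^\vee$ does not increase distances in the supremum norm, and the domain of $\HH_j$ has at most $Nq^\ell$ points. By (F4),
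\[
\sqrt{\log\mathcal N(\GG_j,\tau)}\le\frac{CR}{\tau}\log(2Nq^\ell)\qquad\text{for }\frac{8R}{\sqrt N}\le\tau\le R.
\]
Now (F5) with $\tau_0=8R/\sqrt N$ gives $\Gamma(\GG_j)\le CR\log^2(2Nq^\ell)$. Since $N\le2s$, this is at most $C_0L(s)^2R/2$ if $C_0$ is large enough.

The two estimates yield $\Gamma(\HH_{j-1})\le\kappa(s)\Gamma(\HH_j)$.
\end{proof}

\subsection{Answering one move}

For nonempty $T,T'\subset U$ and labelings $x:T\to[q]^j$, $y:T'\to[q]^j$, put
\[
\delta_j(x,y)=\sup_{h\in\HH_j}\Big(\E_{u\in T}h(u,x(u))-\E_{u\in T'}h(u,y(u))\Big).
\]
By symmetry of $\HH_j$, we may insert absolute values, and $\delta_j(x,y)=\delta_j(y,x)$.

\begin{lemma}\label{lem:extend}
Let $1\le j\le\ell$, $x:T\to[q]^{j-1}$ and $y:T'\to[q]^{j-1}$. For every $x'\in[q]^T$ there is $y'\in[q]^{T'}$ with
\[
\delta_j\big((x,x'),(y,y')\big)\le\delta_{j-1}(x,y)+\frac{2\Gamma(\HH_j)}{\sqrt{|T'|}}.
\]
\end{lemma}

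\begin{proof}
Let $\pi=(\pi_u)_{u\in T'}$ range over the families of probability distributions on $[q]$, and consider
\[
\Psi(\pi,h)=\E_{u\in T}h(u,x(u),x'(u))-\E_{u\in T'}\sum_{a'\in[q]}\pi_u(a')\,h(u,y(u),a').
\]
This function is affine in each argument, and both arguments range over compact convex sets of finite dimension. By the minimax theorem,
\begin{align*}
\min_\pi\max_{h\in\HH_j}\Psi(\pi,h)
&=\max_{h\in\HH_j}\Big(\E_{u\in T}h(u,x(u),x'(u))-\E_{u\in T'}h^\vee(u,y(u))\Big)\\
&\le\max_{h\in\HH_j}\Big(\E_{u\in T}h^\vee(u,x(u))-\E_{u\in T'}h^\vee(u,y(u))\Big)
\le\delta_{j-1}(x,y).
\end{align*}
Take a minimizer $\pi$, and draw the labels $y'(u)$ independently from $\pi_u$. Fact (F1), applied to the points $(u,y(u),y'(u))$, shows that the expectation of $\delta_j((x,x'),(y,y'))$ is at most $\max_h\Psi(\pi,h)+2\Gamma(\HH_j)/\sqrt{|T'|}$. Some realization of $y'$ attains this bound.
\end{proof}

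\subsection{Completion of the proof of Proposition~\ref{prop:step}}

Fix an $s$-subset $S\subset U$. We claim that, for $0\le j\le\ell$ and all $x:S\to[q]^j$, $y:U\to[q]^j$,
\begin{equation}\label{eq:induct}
\Delta_j(x,y)\le r\Big(\delta_j(x,y)+\frac2{\sqrt s}\sum_{i=j+1}^\ell\Gamma(\HH_i)\Big).
\end{equation}

Consider first $j=\ell$. Let $\mu$ be the law of $(u,x(u))$ for uniform $u\in S$, and let $\nu$ be the law of $(u,y(u))$ for uniform $u\in U$. Replacing one factor at a time, we obtain
\[
F_W(S,x)-F_W(U,y)=\int W\,d\mu^{\otimes r}-\int W\,d\nu^{\otimes r}=\sum_{i=1}^r\int h_i\,d(\mu-\nu).
\]
Here $h_i$ is obtained from $W$ by integrating the first $i-1$ arguments against $\mu$ and the last $r-i$ against $\nu$. We have $h_i\in\HH_\ell$. Indeed, for each $v\in U^{r-1}$ with $v_1,\dots,v_{i-1}\in S$, put the weight $(N/s)^{i-1}\le(1+1/r)^{r-1}\le e$ on the single index $(W,i,\mathbf a)$, where $\mathbf a$ lists the $x$-labels of $v_1,\dots,v_{i-1}$ and the $y$-labels of the remaining coordinates. Put weight zero everywhere else. This proves \eqref{eq:induct} for $j=\ell$.

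The step from $j$ to $j-1$ follows from Definition~\ref{def:dist} by applying Lemma~\ref{lem:extend} once with $(T,T')=(S,U)$ and once with $(T,T')=(U,S)$. Both sets have at least $s$ elements.

For $j=0$, inequality \eqref{eq:induct} involves
\[
\delta_0=\sup_{h\in\HH_0}\big|\E_{u\in S}h(u)-\E_{u\in U}h(u)\big|.
\]
To bound its expectation we use the comparison with sampling with replacement, which goes back to \citet{Hoe}. Draw $Z_1,\dots,Z_s$ independently and uniformly from $U$, and complete the set of their values at random to a set $S$ of size $s$. Then $S$ is uniform, and given $S$, each $Z_i$ is uniform on $S$. Since $\HH_0$ does not depend on $S$, Jensen's inequality and (F1) give $\E\delta_0\le2\Gamma(\HH_0)/\sqrt s$. By Lemma~\ref{lem:complexity} and $\kappa(s)\ge2$,
\[
\E\,\Delta(S,U)\le\frac{2r}{\sqrt s}\sum_{i=0}^\ell\Gamma(\HH_i)\le\frac{4r\,\kappa(s)^\ell\,\Gamma_*}{\sqrt s}.
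\]
This completes the proof. \qed

\section{Proof of Theorem~\ref{thm:lower}}

\subsection{The game}

Every variable has a \emph{type} $(z,s)\in[b]^d\times\{0,1\}$, where $\{0,1\}$ is regarded as a subset of $\F_p$. The labels are the vectors in $\F_p^b$, and $y(j)$ denotes the $j$th coordinate of $y$. The game has $d$ stages. In stage $i$, the maximizer gives each variable a label $y_i$, and then the minimizer gives each variable a label $\omega_i$.

The \emph{claims} of a variable with address $z$ are
\[
c_0=y_1(z_1),\qquad c_i=\langle y_i,\omega_i\rangle\quad(1\le i\le d).
\]
The variable is \emph{faulty} if $y_{i+1}(z_{i+1})\ne c_i$ for some $1\le i<d$. Write $\omega=(\omega_1,\dots,\omega_d)$. With primes referring to the second variable of a pair, the kernel is
\begin{equation}\label{eq:kernel}
W=\tfrac12\Big(w\,\ind\{c_0=s\}-\ind\{\text{the first variable is faulty}\}-\ind\{\omega=\omega',\ c_d\ne c_d'\}\Big).
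\end{equation}
It takes values in $[-1,1]$ and depends on the two variables only through their types and labels.

\begin{lemma}\label{lem:complete}
For every $g:[b]^d\to\{0,1\}$, the value $\val_W(V)$ is at least $w/2$ times the fraction of variables with $s=g(z)$.
\end{lemma}

\begin{proof}
Let $\hat g(\omega_1,\dots,\omega_d)=\sum_zg(z)\prod_i\omega_i(z_i)$, and let $e_1,\dots,e_b$ be the standard basis of $\F_p^b$. For a variable with address $z$ which has received $\omega_1,\dots,\omega_{i-1}$, the maximizer plays
\[
y_i(j)=\hat g(\omega_1,\dots,\omega_{i-1},e_j,e_{z_{i+1}},\dots,e_{z_d}),\qquad j\in[b].
\]
By multilinearity, $c_i=\hat g(\omega_1,\dots,\omega_i,e_{z_{i+1}},\dots,e_{z_d})$ for $0\le i\le d$. Hence no variable is faulty, $c_0=g(z)$, and $c_d=\hat g(\omega)$ depends only on $\omega$. Both penalties in \eqref{eq:kernel} vanish, whatever the minimizer does.
\end{proof}

\begin{lemma}\label{lem:sound}
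If all types occur equally often in $V$, then $\val_W(V)\le w/4$.
\end{lemma}

\begin{proof}
Partition $V$ into couples with types $(z,0)$ and $(z,1)$, and fix an optimal strategy of the maximizer. In stage $i$, let the minimizer draw one fresh uniform vector $\omega_i\in\F_p^b$ and give it to all variables. The value is at most the expected payoff against this strategy.

Let $\delta$ be the fraction of couples whose claims $c_0$ differ. This number is fixed by the first move, and at most a fraction $(1+\delta)/2$ of the variables satisfy $c_0=s$.

Call a couple \emph{exposed at stage $i$} if its two claims $c_i$ differ, or if one of its members has $y_{j+1}(z_{j+1})\ne c_j$ for some $1\le j<i$. Suppose that a couple is exposed at stage $i-1$, and that the maximizer has chosen $y_i$. If one of the checks with $j<i$ fails, the couple is exposed at stage $i$. Otherwise its two claims $c_{i-1}$ differ and equal the respective coordinates $y_i(z_i)$. The two vectors $y_i$ are then distinct, so the claims $c_i$ differ with conditional probability $1-1/p$. Consequently, the fraction $\beta$ of couples exposed at stage $d$ satisfies $\E\beta\ge w\delta$.

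Write $\beta=\beta_1+\beta_2$, where $\beta_1$ counts the couples with a faulty member. At least a fraction $\beta_1/2$ of the variables are faulty. Each of the other exposed couples has two different final claims, so no value of $c_d$ has frequency above $1-\beta_2/2$. Two independent uniform variables therefore have different final claims with probability at least $\beta_2/2$. As all variables share the same $\omega$, the expected payoff is at most
\[
\frac12\Big(\frac{w(1+\delta)}2-\frac{\E\beta}2\Big)\le\frac w4.\qedhere
\]
\end{proof}

\subsection{Reduction to a testing problem}

Put $D=b^d$ and $\eta=10\varepsilon/w\le1$. Let $P_0$ be the uniform distribution on the types. For $\sigma\in\{-1,1\}^{[b]^d}$, let
\[
P_\sigma(z,s)=\frac{1+\eta\,\sigma_z(-1)^s}{2D}.
\]
Under the first hypothesis, the $n$ types are independent with law $P_0$. Under the second, $\sigma$ is drawn uniformly and the types are then independent with law $P_\sigma$. We let $n\to\infty$ through the multiples of $2D$.

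Changing the types of $t$ variables changes every payoff, and hence the value, by at most $4t/n$. By the law of large numbers and Lemma~\ref{lem:sound}, the first hypothesis gives $\val_W(V)\le w/4+o_{\mathbb P}(1)$. Under the second hypothesis, apply Lemma~\ref{lem:complete} with $g$ defined by $(-1)^{g(z)}=\sigma_z$. This gives $\val_W(V)\ge w(1+\eta)/4-o_{\mathbb P}(1)$. The gap is $w\eta/4=5\varepsilon/2>2\varepsilon$. An estimator with accuracy $\varepsilon$ and success probability $2/3$ therefore yields a test whose two error probabilities sum to at most $2/3+o(1)$.

Suppose that the algorithm inspects at most $k$ variables. We may reveal the type of a variable when it is first inspected, since the types determine all answers. However the variables are chosen, the revealed types are independent draws from $P_0$, or from $P_\sigma$ given $\sigma$. Hence the total variation distance between $P_0^{\otimes k}$ and $\E_\sigma P_\sigma^{\otimes k}$ is at least $1/3$.

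On the other hand, with an independent copy $\sigma'$ of $\sigma$,
\[
1+\chi^2\big(\E_\sigma P_\sigma^{\otimes k}\,\big\|\,P_0^{\otimes k}\big)
=\E\Big(1+\frac{\eta^2\langle\sigma,\sigma'\rangle}{D}\Big)^k
\le\E\exp\Big(\frac{k\eta^2\langle\sigma,\sigma'\rangle}{D}\Big)
\le\exp\Big(\frac{k^2\eta^4}{2D}\Big).
\]
If $k\le\sqrt D/(2\eta^2)$, the total variation distance is at most $\frac12(e^{1/8}-1)^{1/2}<1/3$, a contradiction. Thus $k>\sqrt D/(2\eta^2)=w^2b^{d/2}/(200\varepsilon^2)$. \qed

\section{Proof of Corollary~\ref{cor:complexity}}

For the upper bounds, apply Theorem~\ref{thm:upper} with $m=1$ and $\alpha=1/3$, together with Lemma~\ref{lem:basic}(b). If the required $k$ exceeds $n$, take $S=V$. The bound $\kappa\le2q$ shows that $k=Cr^5(2q)^{2\ell}\ell(\log q)\varepsilon^{-2}$ suffices, which gives the upper bounds in (a) and (b). For (c), take $k$ to be a large multiple of $\varepsilon^{-2}(\log(q/\varepsilon))^{4\ell+1}$ and use $\kappa(k)\le C_0L(k)^2$. For this choice, $L(k)$ is of order $\log(q/\varepsilon)$.

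For the lower bounds, note that $k^*$ is nondecreasing in $\ell$, $q$ and $r$, because one may add idle rounds, duplicate labels and ignore arguments. Theorem~\ref{thm:lower} with $p=2$, $b=\lfloor\log_2q\rfloor$ and $d=\lfloor\ell/2\rfloor$ gives the lower bounds in (a) and (c).

For (b), take $p=2$, $b=64$ and $d=\lfloor\ell/128\rfloor$, and split every round into $64$ binary rounds of the same player. Here $w^2b^{d/2}=2^d$.

For (d), take $b=2$ and a prime $p\in[2d,4d]$. Then $p^b\le16d^2$ and $w\ge1/2$, so Theorem~\ref{thm:lower} applies with $\varepsilon=1/20$. \qed

\begin{thebibliography}{99}
\small
\bibitem[Aaronson et al.(2014)]{AIM} Aaronson, S., Impagliazzo, R. and Moshkovitz, D. (2014). AM with multiple Merlins. \emph{Proc. 29th IEEE Conference on Computational Complexity}, 44--55.
\bibitem[Alon et al.(1997)]{ABCH} Alon, N., Ben-David, S., Cesa-Bianchi, N. and Haussler, D. (1997). Scale-sensitive dimensions, uniform convergence, and learnability. \emph{J. ACM} 44, 615--631.
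\bibitem[Alon et al.(2003)]{AVKK} Alon, N., Fernandez de la Vega, W., Kannan, R. and Karpinski, M. (2003). Random sampling and approximation of MAX-CSPs. \emph{J. Comput. System Sci.} 67, 212--243.
\bibitem[Anthony and Bartlett(1999)]{AB} Anthony, M. and Bartlett, P. L. (1999). \emph{Neural Network Learning: Theoretical Foundations}. Cambridge University Press.
\bibitem[Barak et al.(2011)]{BHHS} Barak, B., Hardt, M., Holenstein, T. and Steurer, D. (2011). Subsampling mathematical relaxations and average-case complexity. \emph{Proc. 22nd ACM--SIAM Symposium on Discrete Algorithms}, 512--531.
\bibitem[Bartlett and Mendelson(2002)]{BM} Bartlett, P. L. and Mendelson, S. (2002). Rademacher and Gaussian complexities: risk bounds and structural results. \emph{J. Mach. Learn. Res.} 3, 463--482.
\bibitem[Blackwell(1956)]{Bla} Blackwell, D. (1956). An analog of the minimax theorem for vector payoffs. \emph{Pacific J. Math.} 6, 1--8.
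\bibitem[Borgs et al.(2008)]{BCLSV} Borgs, C., Chayes, J. T., Lov\'asz, L., S\'os, V. T. and Vesztergombi, K. (2008). Convergent sequences of dense graphs I. \emph{Adv. Math.} 219, 1801--1851.
\bibitem[Condon et al.(1995)]{CFLS} Condon, A., Feigenbaum, J., Lund, C. and Shor, P. (1995). Probabilistically checkable debate systems and nonapproximability of PSPACE-hard functions. \emph{Chicago J. Theoret. Comput. Sci.}, Article 4.
\bibitem[Ehrenfeucht(1961)]{Ehr} Ehrenfeucht, A. (1961). An application of games to the completeness problem for formalized theories. \emph{Fund. Math.} 49, 129--141.
\bibitem[Frieze and Kannan(1999)]{FK} Frieze, A. and Kannan, R. (1999). Quick approximation to matrices and applications. \emph{Combinatorica} 19, 175--220.
\bibitem[Goldreich et al.(1998)]{GGR} Goldreich, O., Goldwasser, S. and Ron, D. (1998). Property testing and its connection to learning and approximation. \emph{J. ACM} 45, 653--750.
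\bibitem[Gowers(2010)]{Gow} Gowers, W. T. (2010). Decompositions, approximate structure, transference, and the Hahn--Banach theorem. \emph{Bull. Lond. Math. Soc.} 42, 573--606.
\bibitem[Hoeffding(1963)]{Hoe} Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 13--30.
\bibitem[Lei et al.(2019)]{Lei} Lei, Y., Dogan, \"U., Zhou, D.-X. and Kloft, M. (2019). Data-dependent generalization bounds for multi-class classification. \emph{IEEE Trans. Inform. Theory} 65, 2995--3021.
\bibitem[Lund et al.(1992)]{LFKN} Lund, C., Fortnow, L., Karloff, H. and Nisan, N. (1992). Algebraic methods for interactive proof systems. \emph{J. ACM} 39, 859--868.
\bibitem[Mathieu and Schudy(2008)]{MS} Mathieu, C. and Schudy, W. (2008). Yet another algorithm for dense max cut: go greedy. \emph{Proc. 19th ACM--SIAM Symposium on Discrete Algorithms}, 176--182.
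\bibitem[Meir(2013)]{Meir} Meir, O. (2013). IP = PSPACE using error-correcting codes. \emph{SIAM J. Comput.} 42, 380--403.
\bibitem[Nenadov and Verlinde(2026)]{NV} Nenadov, R. and Verlinde, L. (2026). Positive semidefiniteness of random submatrices. arXiv:2611.25662.
\bibitem[Paninski(2008)]{Pan} Paninski, L. (2008). A coincidence-based test for uniformity given very sparsely sampled discrete data. \emph{IEEE Trans. Inform. Theory} 54, 4750--4755.
\bibitem[Rudelson and Vershynin(2007)]{RV} Rudelson, M. and Vershynin, R. (2007). Sampling from large matrices: an approach through geometric functional analysis. \emph{J. ACM} 54, Article 21.
\bibitem[Shalev-Shwartz and Ben-David(2014)]{SB} Shalev-Shwartz, S. and Ben-David, S. (2014). \emph{Understanding Machine Learning: From Theory to Algorithms}. Cambridge University Press.
\bibitem[Srebro et al.(2010)]{SST} Srebro, N., Sridharan, K. and Tewari, A. (2010). Smoothness, low noise and fast rates. \emph{Advances in Neural Information Processing Systems} 23.
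\end{thebibliography}

\end{document}
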